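# Choosing Complexity While Learning: Ability, Confidence, and a Sharp Bound on Patience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gill and Qiao (2026) prove that optimal task complexity increases with ability when ability is known, the mistake probability is bilinear, and pay is linear. We allow general success probabilities and pay schedules, and a decision-maker who learns her ability from her own results. When tasks range from almost certain success to almost certain failure, we determine exactly when a higher belief leads to a more complex task on every menu. The success and failure probabilities must both be log-supermodular, and the discount factor must not exceed an explicit threshold. The threshold is 1/2 for the logit model, smaller for every other model with this range, and zero for the probit model. For the bilinear model, we find the exact parameter range in which the result survives some weight on the future. With only two tasks, no bound on patience is needed. With Gill and Qiao's own menu, a patient decision-maker may rationally choose a task that is too complex for every ability she considers possible.

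**Keywords:** *Task Choice, Complexity, Learning, Confidence, Monotone Comparative Statics, Bandits*

**JEL Classification:** *C61, D81, D83, J24*

## I. Introduction

A new employee who picks an assignment rarely knows how able she is. The assignment pays if she completes it, and its outcome also tells her what to attempt next. A hard task may therefore be worth trying as a test, even when an easy one pays more on average. This motive depends on her doubts about herself, so it need not grow with her confidence.

Gill and Qiao (2026) study the choice of complexity when ability is known. Their main theoretical result, Proposition 1, states that optimal complexity weakly increases with ability. It assumes a single decision, a bilinear mistake probability, and a success premium proportional to complexity. They add a behavioral assumption to predict that overconfidence also raises complexity, and they name learning as a topic for future work.

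In this paper, the decision-maker has an arbitrary belief about her ability, chooses repeatedly from an arbitrary menu, and experiments optimally. We ask three questions. First, when does a higher belief lead to a more complex task? Second, does the size of the menu matter? Third, can the result hold however patient she is?

Our main result answers the first question with three conditions. Success on a harder task must be better news about ability, failure on a harder task must be less bad news, and patience must not exceed a bound computed from the success probabilities. The first two conditions are always necessary. When the possible tasks cover the full range of difficulty, the three together are necessary and sufficient. In the logit model of Rasch (1960), for example, choice is monotone on every menu if and only if the discount factor is at most 1/2.

The size of the menu does matter. With two tasks, the first condition is enough at every discount factor. With three tasks, sufficient patience destroys monotonicity for every smooth technology in which ability affects the ranking of tasks. Patience can also destroy it under all of Gill and Qiao's assumptions on technology and pay.

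Our results belong first to the literature on monotone comparative statics. The static case is known. The methods of Topkis (1978) and Milgrom and Shannon (1994) identify log-supermodularity of the success probability as the relevant condition, and Athey (2002) covers beliefs ordered by likelihood ratios. Orrillo (2026) and Whitmeyer (2026) give recent converses for static problems. These theorems take single crossing of payoffs as given. Here the payoff from a task includes the value of the information it produces, and the difficulty is to order that value across tasks and beliefs.

We also add to the literature on optimal experimentation, since our model is a bandit with dependent arms. For two arms and two states, Feldman (1962), Kelley (1974), and Keener (1985) obtain threshold rules. Our two-task result uses the interchange argument from that work and allows any prior on an interval of abilities. Samaranayake (1992) proves stay-with-a-winner rules for two dependent arms, and Yu (2011) proves monotonicity results for independent arms. For partially observed decision processes, Lovejoy (1987) and Krishnamurthy and Pareek (2014) bound the optimal policy by myopic policies. Keller and Rady (1999) and Harrison, Keskin, and Zeevi (2012) study the related problem of pricing when demand has two possible states. To our knowledge, no earlier result characterizes monotonicity of the optimal policy over all menus and priors in this model, or identifies a critical discount factor.

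Section II sets out the model. Section III states the results. Section IV concludes. Appendix A contains the proofs.

## II. Model

### II.A. Success Probability Function

Ability is $a\in[0,1]$, and complexity $c$ lies in an interval $C$. A *technology* is a continuous success probability $S(a,c)\in(0,1)$ that is strictly increasing in $a$ and has a continuous derivative $\partial_cS<0$. The mistake probability is $F=1-S$. We write $S_c=S(\cdot,c)$ and $F_c=F(\cdot,c)$.

The technology has *full range* if, for every $a$, $S(a,c)\to1$ as $c\to\inf C$ and $S(a,c)\to0$ as $c\to\sup C$.

Define
$$h=-\frac{\partial_cS}{S},\qquad k=\frac{\partial_cF}{F}.$$
We consider two restrictions.

**B-1.** $h(a,c)$ is nonincreasing in $a$. Equivalently, $S$ is log-supermodular.

**B-2.** $k(a,c)$ is nondecreasing in $a$. Equivalently, $F$ is log-supermodular.

For distinct abilities $a,b$, in either order, let $r_{ab}(c)=S(b,c)/S(a,c)$. Under B-1, this ratio moves weakly away from 1 as $c$ rises, so it has a limit $\rho_{ab}\in[0,\infty]$ as $c\to\sup C$. The *patience bound* is
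$$\lambda^*=\inf_{a\ne b,\ c\in C}\ \frac{|r_{ab}'(c)|}{|\rho_{ab}-1|\;\partial_cF(b,c)},\tag{1}$$
with $\lambda^*=0$ if some $\rho_{ab}$ is infinite.

Gill and Qiao take $C=[0,1]$ and
$$F(a,c)=\alpha+\beta_1a+\beta_2c+\beta_3ac.\tag{2}$$
They assume $\partial_cF>0$ (A-1), $\partial_aF<0$ (A-2), $\beta_3\le0$ (A-3), and $0\le F\le1$ (A-4).

### II.B. Task Choice with Learning

A *menu* is a nonempty compact set $M\subset C$ with a continuous prize function $w:M\to[0,\infty)$. In every period, the decision-maker chooses $c\in M$ and observes the outcome. She receives $w(c)$ on success and zero on failure. Outcomes are independent given ability and the chosen tasks. Any increasing per-period utility is allowed, because we can read $w(c)$ as the utility of the success payment minus that of a constant failure payment. Gill and Qiao's menu is $M=[0,1]$ with $w(c)=c$, up to scale.

The discount factor is $\delta\in(0,1)$, and
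$$\lambda=\frac{\delta}{1-\delta}$$
is the weight of the future relative to the present.

A *belief* is a finite nonzero measure $\mu$ on $[0,1]$, whose scale does not affect choice. We write $\mu(\phi)=\int\phi\,d\mu$ and $E_\mu[\phi]=\mu(\phi)/\mu(1)$. The measure with density $\phi$ relative to $\mu$ is $\phi\mu$, so the posteriors after task $c$ are $S_c\mu$ and $F_c\mu$. The value function satisfies
$$V(\mu)=\max_{c\in M}Q(\mu,c),\qquad Q(\mu,c)=w(c)\mu(S_c)+\delta\big[V(S_c\mu)+V(F_c\mu)\big].\tag{3}$$

We order beliefs by likelihood ratios: $\mu\preceq\mu'$ if $\mu=fm$ and $\mu'=gm$ for a finite measure $m$, a nonincreasing $f\ge0$, and a nondecreasing $g\ge0$. Point masses are ordered by ability. The order also compares two people of equal ability, one of whom is more confident.

Choice is *monotone on a menu* if the set of optimal tasks increases in the strong set order. That is, if $\mu\preceq\mu'$, $c$ is optimal at $\mu$, and $c'$ is optimal at $\mu'$, then $\min\{c,c'\}$ is optimal at $\mu$ and $\max\{c,c'\}$ is optimal at $\mu'$. Choice is *monotone* if this holds on every menu. A *reversal* is a pair of ordered beliefs with unique optimal tasks, in which the higher belief selects the strictly simpler task.

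If ability is known, or the future is ignored, B-1 is the familiar condition for monotone choice.

## III. Results

### III.A. Optimal Task Complexity and Beliefs

Our main result shows what must be added to B-1 when the decision-maker learns.

**Proposition 1 (Optimal Complexity with Learning).**

*(i) If B-1 and B-2 hold and $\lambda\le\min\{\lambda^*,1\}$, then choice is monotone.*

*(ii) If choice is monotone at some $\delta\in(0,1)$, then B-1 and B-2 hold.*

*(iii) For a technology with full range, choice is monotone if and only if B-1 and B-2 hold and*
$$\delta\le\frac{\lambda^*}{1+\lambda^*}.$$

*Whenever a necessary condition in (ii) or (iii) fails, there is a reversal with two abilities, at most four tasks, and prizes that strictly increase with complexity.*

*Proof.* See Appendices A.1 and A.3.

Two forces explain the threshold. Extra complexity turns successes into failures at the proportional rate $h$, which is lower for an able person. On the other hand, an able person has more to lose from each such change. A success steers her toward hard tasks that suit her, whereas it steers a less able person toward tasks that do not. The second force grows with patience, and (1) measures how much of it the first force can absorb.

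Under the conditions of part (i), a decision-maker who breaks ties toward complexity never moves to a simpler task after a success, or to a harder one after a failure. This follows from $F_c\mu\preceq\mu\preceq S_c\mu$.

Both additional conditions disappear when the choice is binary.

**Proposition 2 (Binary Choice with Learning).** *For every $\delta\in(0,1)$, choice is monotone on all two-task menus if and only if B-1 holds.*

*Proof.* See Appendix A.2.

### III.B. Functional Forms

Call a technology *logit* if its odds of success have the form $S/F=\theta(a)/\chi(c)$.

**Proposition 3 (Logit, Probit, and Bilinear Technologies).**

*(i) For a full-range logit technology, choice is monotone if and only if $\delta\le1/2$. No other full-range technology gives monotone choice at any $\delta\ge1/2$.*

*(ii) For the probit technology $S(a,c)=\Phi(\theta(a)-c)$ on $C=\mathbb R$, choice is not monotone at any $\delta>0$.*

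*(iii) Let the bilinear technology (2) satisfy A-1, A-2, and $0<F<1$. Choice is monotone at some $\delta>0$ if and only if*
$$\frac{\beta_1\beta_2}{\alpha}\le\beta_3\le-\frac{\beta_1\beta_2}{1-\alpha}.\tag{4}$$
*If (4) and A-3 hold, choice is monotone whenever $\lambda\le1-\alpha-\beta_2$.*

*Proof.* See Appendix A.4.

The upper limit in (4) appears in Gill and Qiao's proof. The lower limit comes from learning. A very negative $\beta_3$ strengthens their static argument, but it makes failure on a hard task worse news than failure on an easy one. Any positive weight on the future then produces a reversal on some menu.

### III.C. Patient Decision-Makers

The strongest conceivable extension of Gill and Qiao's result would hold at every discount factor. It is false, both for general menus and for their own.

**Proposition 4 (Patience and Overreach).**

*(i) Let $S$ be continuously differentiable. If $S$ is a function of $a$ times a function of $c$, the optimal tasks do not depend on the belief. Otherwise, for every $\delta$ sufficiently close to 1, some menu with at most three tasks has a reversal.*

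*(ii) Let $F(a,c)=(3-a)(1+c)/6$, $M=[0,1]$, and $w(c)=c$. For every $\delta$ sufficiently close to 1, there are $b<1$ and a belief on $\{0,b\}$ at which $c=1$ is uniquely optimal. Yet known abilities $0$ and $b$ select $c=1/2$ and $c=(3+b)/(6-2b)<1$, respectively.*

*Proof.* See Appendix A.5.

The example in (ii) satisfies A-1 through A-4. It has $S(0,1)=0$, which A-4 permits and which causes no difficulty in (3). Judged by current expected pay, this decision-maker overreaches whichever ability she has. She does so without any bias in her belief.

## IV. Conclusion

The link between ability and task complexity extends to arbitrary beliefs, arbitrary pay schedules, and optimal learning. Beyond the static condition, the extension requires a condition on the news carried by failure and a bound on patience. For technologies with full range, these conditions are exact, and the logit model uniquely tolerates the most patience.

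One quantitative question remains open. For technologies without full range, including the bilinear one, we give a sufficient bound on patience and show that some bound is needed. We do not determine the best bound in that case.

# Appendix A: Proofs

A strategy assigns a task to each finite string of outcomes. Its *profile* $W(a)\ge0$ is its expected discounted payoff when true ability is $a$. If it starts with $c$ and continues with profiles $X$ after success and $Y$ after failure, then
$$W=w(c)S_c+\delta(S_cX+F_cY).\tag{5}$$
The set of profiles is compact in the uniform norm, and $V(\mu)=\max_W\mu(W)$. Thus $V$ is convex and homogeneous of degree one. With finitely many abilities, optimal profiles are subgradients of $V$.

## Appendix A.1. Proof of Proposition 1(i)

Assume B-1, B-2, and $0<\lambda\le\min\{\lambda^*,1\}$. Then
$$d(a)=\lim_{c\to\sup C}\frac{S(a,c)}{S(0,c)}$$
is finite, positive, and increasing, and $\rho_{ab}=d(b)/d(a)$. By B-1, every $S_c/d$ is nonincreasing.

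Until the last step, we fix a finite set of abilities and use only measures that give each of them positive mass. Then $\mu\preceq\mu'$ means that $\mu'/\mu$ is nondecreasing. Upper and lower sets of abilities are nonempty, and covariances are taken under normalized measures.

Profiles need not be monotone in ability, so we use a weaker property. Call $\phi$

- *$m$-rising* if $\phi(z)\le E_m[\phi\mid a\ge z]$ for every $z$;
- *$m$-falling* if $\phi(z)\le E_m[\phi\mid a\le z]$ for every $z$.

Nondecreasing functions are rising, and nonincreasing functions are falling. The first lemma is a form of Chebyshev's inequality for functions that are monotone in mean (see Biernacki, 1951).

**Lemma A.1.** *Two $m$-rising functions have nonnegative covariance under $m$. If $\phi$ is $m$-rising and $m\preceq m'$, then $E_{m'}[\phi\mid U]\ge E_m[\phi\mid U]$ for every upper set $U$, and so $\phi$ is $m'$-rising. The same statements hold for falling functions, with lower sets and $m'\preceq m$.*

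*Proof.* Let $z$ be the lowest ability, $p$ its probability, and $U$ the set of other abilities. Then
$$\operatorname{Cov}(\phi,\psi)=(1-p)\operatorname{Cov}(\phi,\psi\mid U)+p(1-p)\big(E[\phi\mid U]-\phi(z)\big)\big(E[\psi\mid U]-\psi(z)\big).$$
For rising functions, the first term is nonnegative by induction on the number of abilities, and the second is nonnegative by definition. The comparison of means follows by applying this to $\phi$ and $m'/m$ on an upper set. Reversing the order of abilities gives the statements about falling functions. ∎

The next lemma is the only place where the size of $\lambda$ is used.

**Lemma A.2.** *Fix $c\in C$ and omit it from the notation. Suppose that $Y$ is $F\mu$-rising, that $X\ge0$, and that $X/d$ is $dS\mu$-falling. Suppose that the number $\omega$ satisfies*
$$\omega\mu(S)+\delta\mu(SX+FY)\ge\max\{\mu(X),\mu(Y)\}.\tag{6}$$
*Then, for every upper set $U$,*
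$$\operatorname{Cov}_{S\mu}\big(h\,(\omega+\delta X-\delta Y),\mathbf 1_U\big)\le0.$$

*Proof.* We may assume that the complement $L$ of $U$ is nonempty. Scale $\mu$ so that $\nu=S\mu$ is a probability measure. Put $p=\nu(U)$ and $\kappa=-\operatorname{Cov}_\nu(h,\mathbf 1_U)\ge0$.

The right side of (6) is at least $(1-\delta)\mu(X)+\delta\mu(Y)$. Hence
$$\omega\ge(1-\delta)\,\nu\big((1/S-\lambda)X\big)+\delta\,\nu(Y).$$
It therefore suffices to prove the two inequalities
$$\kappa\,\nu(Y)+\operatorname{Cov}_\nu(hY,\mathbf 1_U)\ge0,\tag{7}$$
$$\kappa\,\nu\big((1/S-\lambda)X\big)-\lambda\operatorname{Cov}_\nu(hX,\mathbf 1_U)\ge0,\tag{8}$$
and to add them with weights $\delta$ and $1-\delta$.

*Proof of (7).* The left side is $\mu(FYg)$, where
$$g=\big(\kappa+h(\mathbf 1_U-p)\big)S/F,\qquad \mu(Fg)=0.$$
On $L$, the positive part $g^+=(\kappa-ph)^+S/F$ is nondecreasing by B-1 and is at most $\kappa S/F$. On $U$, $g=\kappa S/F+(1-p)k$ is nondecreasing by B-2. Thus $g^+$ is nondecreasing on the whole set.

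If $g(z)>0$, then $g$ is nondecreasing from $z$ onward. If $g(z)\le0$, then $g\le0$ below $z$, so $E_{F\mu}[g\mid a\ge z]\ge0$. It follows that $g$ is $F\mu$-rising, and Lemma A.1 gives (7).

*Proof of (8).* In this part, subscripts denote abilities. Put $Z=X/d$ and $q=d\,(1/S-\lambda)$, which is nonnegative because $\lambda\le1$.

Let $a<b$. Since $r_{ab}'=r_{ab}(h_a-h_b)$, applying (1) to the pairs $(a,b)$ and $(b,a)$ gives
$$\lambda h_b(d_b-d_a)\le\frac{d_a}{S_a}(h_a-h_b),\qquad \lambda h_a(d_b-d_a)\le\frac{d_b}{S_b}(h_a-h_b).$$
These rearrange to $\lambda(h_bd_b-h_ad_a)\le\min\{q_a,q_b\}(h_a-h_b)$. Let $q_{ab}$ be the minimum of $q$ over the abilities in $[a,b]$. Splitting the interval at a minimizer yields
$$\lambda(h_bd_b-h_ad_a)\le q_{ab}(h_a-h_b).\tag{9}$$

The left side of (8) is the integral of $Zt$ against the measure $dS\mu$, where
$$t=\kappa(1/S-\lambda)-\lambda h(\mathbf 1_U-p).$$
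The function $t$ is nonincreasing on $L$. By Lemma A.1, replacing $Z$ on $L$ by the constant $\bar z=E_{dS\mu}[Z\mid L]$ weakly lowers the integral. It also keeps $Z$ nonnegative and $dS\mu$-falling. So assume $Z=\bar z$ on $L$.

The means $E_{dS\mu}[Z\mid a\le z]$ are nonincreasing in $z$, and therefore $Z\le\bar z$ on $U$. By Lemma A.1, $Z$ is also $\nu$-falling.

For $b\in U$, define
$$\bar q_b=\sum_{a\in L}\frac{\nu_a}{1-p}\,q_{ab},\qquad \xi_b=\sum_{a\in L}\nu_a(h_a-h_b).$$
On $L$, set $\bar q=E_\nu[q\mid L]$ and $\xi=0$. Then $\bar q\ge0$ is nonincreasing, $\xi$ is nondecreasing, and $\nu(\xi)=\kappa$. We obtain
$$\begin{aligned}
\lambda\operatorname{Cov}_\nu(hdZ,\mathbf 1_U)
&=\lambda\sum_{a\in L,\,b\in U}\nu_a\nu_b\,(h_bd_bZ_b-h_ad_a\bar z)\\
&\le\sum_{a\in L,\,b\in U}\nu_a\nu_b\,Z_b\,q_{ab}(h_a-h_b)\\
&\le\nu(Z\bar q\,\xi)\ \le\ \kappa\,\nu(Z\bar q)\ \le\ \kappa\,\nu(Zq).
\end{aligned}$$
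The four inequalities hold for the following reasons.

1. We have $0\le Z_b\le\bar z$ and (9).
2. For fixed $b$, $q_{ab}$ is nondecreasing in $a$ and $h_a-h_b$ is nonincreasing in $a$, so Chebyshev's inequality applies.
3. The product $Z\bar q$ is $\nu$-falling, since $Z_z\bar q_z\le\bar q_zE_\nu[Z\mid a\le z]\le E_\nu[Z\bar q\mid a\le z]$. So is $-\xi$, and Lemma A.1 applies.
4. We have $\bar q\le q$ on $U$, and $Z$ is constant on $L$.

This proves (8). ∎

Now take a finite menu, a finite horizon $T$, and period prizes $w_1\ge\dots\ge w_T\ge0$. Let $V_t$ be the value from period $t$ onward, discounted to period $t$, with $V_{T+1}=0$. A strategy for period $t+1$ can be started one period earlier, so
$$V_t\ge V_{t+1}.\tag{10}$$
The *top strategy* always selects the most complex optimal task. Let $W^t_\mu$ be its profile from period $t$ at belief $\mu$.

**Lemma A.3.** *For every $t$, belief $\mu$, upper set $U$, and lower set $L$:*

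*(a) $W^t_\mu$ maximizes $\mu(W\mathbf 1_U)$ among the profiles that are optimal at $\mu$.*

*(b) If $\mu\preceq\mu'$, the most complex optimal task is weakly higher at $\mu'$, and*
$$\mu'\big((W^t_{\mu'}-W^t_\mu)\mathbf 1_U\big)\ \ge\ 0\ \ge\ \mu\big((W^t_{\mu'}-W^t_\mu)\mathbf 1_L\big).$$

*(c) $W^t_\mu$ is $\mu$-rising, and $W^t_\mu/d$ is $(d\cdot\mu)$-falling.*

*Proof.* All profiles are zero at $T+1$. Suppose that the statements about profiles hold at $t+1$.

*(a)* For every $c\in C$, whether or not it is on the menu, let $X_c=W^{t+1}_{S_c\mu}$ and $Y_c=W^{t+1}_{F_c\mu}$. Define
$$I(c)=\mu(S_cX_c+F_cY_c),\qquad B(c)=\mu\big((S_cX_c+F_cY_c)\mathbf 1_U\big),$$
$$\omega(c)=\frac{V_t(\mu)-\delta I(c)}{\mu(S_c)},\qquad H(c)=\omega(c)\,\mu(S_c\mathbf 1_U)+\delta B(c).$$
Thus $\omega(c)$ is the prize at which $c$ would be just optimal today. We show that $H$ is nondecreasing.

The function $I(c)=V_{t+1}(S_c\mu)+V_{t+1}(F_c\mu)$ is a maximum of finitely many continuously differentiable functions. It is locally Lipschitz, with $I'=\mu(\partial_cS\,(X_c-Y_c))$ almost everywhere. Put $\sigma=\omega(c)+\delta(X_c-Y_c)$. Differentiating the definition of $\omega$ gives $\omega'=E_{S_c\mu}[h\sigma]$ almost everywhere.

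For $c'>c$, B-1 and B-2 give $S_c\mu\preceq S_{c'}\mu$ and $F_c\mu\preceq F_{c'}\mu$. By (b) at $t+1$,
$$B(c')\ge\mu\big((S_{c'}X_c+F_{c'}Y_c)\mathbf 1_U\big)=B(c)+\mu\big((S_{c'}-S_c)(X_c-Y_c)\mathbf 1_U\big).$$
So, on compact intervals, $B$ and $H$ are each the sum of a Lipschitz function and a nondecreasing function. Moreover, almost everywhere,
$$H'\ge\omega'\mu(S_c\mathbf 1_U)-\mu(S_ch\sigma\mathbf 1_U)=-\mu(S_c)\operatorname{Cov}_{S_c\mu}(h\sigma,\mathbf 1_U).$$
Condition (6) holds by (10). The other hypotheses of Lemma A.2 hold by (c) at $t+1$. Hence $H'\ge0$ almost everywhere, and $H$ is nondecreasing.

If an optimal profile $W$ starts with $c$, then $\omega(c)=w_t(c)$ and both continuations are optimal. By (a) at $t+1$, $\mu(W\mathbf 1_U)\le H(c)$. At the most complex optimal task, $H$ equals $\mu(W^t_\mu\mathbf 1_U)$. This proves (a).

*(b)* Write $\mu'=g\mu$, and let $\mu_s=(1-s+sg)\mu$ for $s\in[0,1]$. The function $s\mapsto V_t(\mu_s)$ is piecewise affine, with breakpoints $0=s_0<\dots<s_n=1$. Let $W_i=W^t_{\mu_{s_i}}$. For any profile $W$,
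$$\partial_s\,\mu_s(W)=\mu_s(\phi_sW),\qquad \phi_s=\frac{g-1}{1-s+sg}.$$
The function $\phi_s$ is nondecreasing in ability, so it is a constant plus a nonnegative combination of indicators of upper sets. By (a), $W_i$ has the greatest slope among the profiles that are optimal at $s_i$. The top strategy at $s_i$ therefore remains optimal at $s_{i+1}$. So does its first task, which proves the claim about tasks.

Under $\mu_{s_{i+1}}$, the difference $W_{i+1}-W_i$ has integral zero. By (a), its integral is nonnegative on upper sets, and hence nonpositive on lower sets. Relative to $\mu_{s_{i+1}}$, the measure $\mathbf 1_U\mu'$ has a nondecreasing density and $\mathbf 1_L\mu$ has a nonincreasing density. Thus
$$\mu'\big((W_{i+1}-W_i)\mathbf 1_U\big)\ge0\ge\mu\big((W_{i+1}-W_i)\mathbf 1_L\big).$$
Summing over $i$ proves (b).

*(c)* Write $W=W^t_\mu=wS+\delta(SX+FY)$ as in (5). Fix $z$, and let $U=\{a\ge z\}$. By (c) at $t+1$,
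$$x:=E_{S\mu}[X\mid U]\ge X(z),\qquad y:=E_{F\mu}[Y\mid U]\ge Y(z).$$
Since $F\mu\preceq S\mu$, part (b) at $t+1$ and Lemma A.1 give $x\ge E_{S\mu}[Y\mid U]\ge y$. Also $s:=E_\mu[S\mid U]\ge S(z)$. Therefore
$$E_\mu[W\mid U]=ws+\delta\big(sx+(1-s)y\big)\ge wS(z)+\delta\big(S(z)x+F(z)y\big)\ge W(z).$$

Next let $L=\{a\le z\}$ and $m=d\cdot\mu$. By (c) at $t+1$,
$$x:=E_{Sm}[X/d\mid L]\ge X(z)/d(z),\qquad y:=E_{Fm}[Y/d\mid L]\ge Y(z)/d(z).$$
Part (b) at $t+1$ and Lemma A.1 now give $y\ge E_{Fm}[X/d\mid L]\ge x$. Also $s:=E_m[S\mid L]\le S(z)$, and $S/d$ is nonincreasing. Therefore
$$E_m[W/d\mid L]=w\,E_m[S/d\mid L]+\delta\big(sx+(1-s)y\big)\ge W(z)/d(z).\qquad∎$$

**Passage to the general problem.** Let $\mu\preceq\mu'$ be arbitrary beliefs. Suppose that $c_H$ is optimal at $\mu$, that $c_L<c_H$ is optimal at $\mu'$, and that $c_L$ is not optimal at $\mu$.

In the first period only, raise the prize of $c_L$ by $\varepsilon$ and that of $c_H$ by $\varepsilon^2$. For small $\varepsilon$, $c_H$ is the best first task at $\mu$ and $c_L$ is the best first task at $\mu'$. Each wins by a positive margin that is uniform over the other tasks.

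Now truncate the horizon, and replace $M$ by a fine finite subset containing $c_L$ and $c_H$. Write $\mu=fm$ and $\mu'=gm$. Partition $[0,1]$ into short intervals, discard the $m$-null ones, and move the mass of each remaining interval to one of its points. Replace $f$ and $g$ by their averages on each interval plus a small positive constant. The new beliefs are ordered and have the same finite support.

By discounting and uniform continuity on $[0,1]\times M$, these changes can be made to alter the values of all retained first tasks arbitrarily little. The reversal survives, which contradicts Lemma A.3(b). If instead $c_H$ is not optimal at $\mu'$, exchange $\varepsilon$ and $\varepsilon^2$. This proves Proposition 1(i). ∎

## Appendix A.2. Proof of Proposition 2

If B-1 fails, there are $a<b$ and $c_0<c_1$ such that $S_{c_1}/S_{c_0}$ is smaller at $b$ than at $a$. Set $w(c_1)=1$, and take $w(c_0)<1$ strictly between these two ratios. Known ability $a$ selects $c_1$ and known ability $b$ selects $c_0$, which is a reversal.

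Conversely, assume B-1 and take a menu $c_0<c_1$. Let $e=S_{c_0}$ and $\gamma=w(c_1)S_{c_1}-w(c_0)S_{c_0}$. Then $\gamma/e$ is nondecreasing.

Define the operators $(P_i\phi)(\mu)=\phi(S_{c_i}\mu)+\phi(F_{c_i}\mu)$. They commute, and they fix linear functions of $\mu$. With $n$ periods left, let $Q^n_i$ be the value of starting with $c_i$, and let $\Delta_n=Q^n_1-Q^n_0$. The value with $n-1$ periods left equals both $Q^{n-1}_0+\Delta_{n-1}^+$ and $Q^{n-1}_1+\Delta_{n-1}^-$. Use the first expression after $c_1$ and the second after $c_0$. The terms in $P_0P_1$ cancel, leaving
$$\Delta_1=\mu(\gamma),\qquad \Delta_n=(1-\delta)\mu(\gamma)+\delta P_1\Delta_{n-1}^+-\delta P_0\Delta_{n-1}^-.$$

Let $D_n=\Delta_n/\mu(e)$. The function $D_1=E_{e\mu}[\gamma/e]$ is nondecreasing in the belief. Suppose that $D_{n-1}$ is too. After division by $\mu(e)$, each of the last two terms of the recursion is $\delta$ times an expression
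$$E_{e\mu}[S]\,\phi(S\mu)+E_{e\mu}[F]\,\phi(F\mu),$$
where $\phi$ is $D_{n-1}^+$ or $-D_{n-1}^-$. This expression is nondecreasing in the belief. Indeed, both values of $\phi$ increase, $\phi(S\mu)\ge\phi(F\mu)$, and the weight $E_{e\mu}[S]$ increases.

By induction, $D_n-(1-\delta)D_1$ is nondecreasing for every $n$. Let $D=[Q(\mu,c_1)-Q(\mu,c_0)]/\mu(e)$ be the limit of $D_n$. Then
$$D(\mu)-(1-\delta)\frac{\mu(\gamma)}{\mu(e)}\quad\text{is nondecreasing in the belief.}\tag{11}$$
Hence $D$ is nondecreasing, and choice is monotone on the menu. ∎

## Appendix A.3. Proof of Proposition 1(ii) and (iii)

Appendix A.2 shows that B-1 is necessary, so we assume it. All beliefs below are supported on two abilities. By convexity, $V$ is then differentiable except at countably many values of the odds.

We temporarily allow *blind options*, which pay a fixed function of ability and reveal nothing. Suppose that $V$ has gradients $X$ and $Y$ at $S_c\mu$ and $F_c\mu$. Define the *marginal price of complexity* by
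$$R(\mu)=E_{S_c\mu}\big[h\,(w(c)+\delta X-\delta Y)\big].$$

**Lemma A.4.** *Suppose that a task $c$ in the interior of $C$ is uniquely optimal on a finite menu at two full-support beliefs $\mu\preceq\mu'$, and that $R(\mu)<\tau<R(\mu')$. For small $\varepsilon>0$, adding the task $c+\varepsilon$ with prize $w(c)+\tau\varepsilon$ produces a reversal.*

*Proof.* The new value functions $V_\varepsilon$ converge to $V$. When finite convex functions converge pointwise on an open convex set, their subgradients at points tending to $x$ approach the subdifferential of the limit at $x$ (Rockafellar, 1970, Theorem 24.5). Hence
$$Q_\varepsilon(\mu,c+\varepsilon)-Q_\varepsilon(\mu,c)=\varepsilon\mu(S_c)\big(\tau-R(\mu)\big)+o(\varepsilon),$$
and likewise at $\mu'$. All other options remain strictly worse. So $\mu$ selects $c+\varepsilon$ and $\mu'$ selects $c$. ∎

**A two-task menu.** Take $a<b$ and $c_0<c$ such that $S_c/S_{c_0}$ is strictly larger at $b$. Set $w(c)=1$, and let $w(c_0)<1$ be the average of the two values of this ratio. In the notation of Appendix A.2,
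$$\gamma(b)/e(b)=-\gamma(a)/e(a)>0.$$
By (11), there is a threshold belief $\mu^*$ above which $c$ is uniquely optimal and below which $c_0$ is uniquely optimal.

We claim that the derivative of $V$ with respect to the mass of $b$ jumps at $\mu^*$ by at least
$$(1-\delta)^2\gamma(b).\tag{12}$$
Let $\pi$ be the probability of $a$ under $e\mu^*$. Relative to full information, starting with $c_0$ loses at least $\mu^*(\{b\})\gamma(b)$, while always choosing $c$ loses $\mu^*(\{a\})|\gamma(a)|/(1-\delta)$. Since $c_0$ is optimal at $\mu^*$, we get $1-\pi\le\pi/(1-\delta)$, so $\pi\ge(1-\delta)/2$.

By convexity of $Q(\cdot,c_0)$, the jump is at least the right derivative of $Q(\cdot,c)-Q(\cdot,c_0)$. By (11), this derivative is at least $2(1-\delta)\pi\gamma(b)$. The claim follows.

**Necessity of B-2.** Suppose that $k_b<k_a$ for some $a<b$ at an interior task $c$. Here subscripts $a,b$ denote values at these abilities and task $c$. Since $h=kF/S$, we also have $h_b<h_a$. Let
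$$u=\log(S_b/S_a)>0,\qquad v=\log(F_a/F_b)>0.$$
The ratio $u/v$ is a nonconstant analytic function of $S_b$. After moving $b$ slightly, we may assume that it is irrational.

Use the two-task menu above, with $c_0$ close to $c$. Choose $\mu$ so that $F_c\mu=\mu^*$. Then $c$ is uniquely optimal near $\mu$.

As the mass of $b$ rises through its value at $\mu$, let $J^s$ and $J^f$ be the jumps in the gradients $X$ and $Y$. The one-sided limits of these gradients are optimal profiles, so $\mu(S_cJ^s)=\mu(F_cJ^f)=0$. Using $hS=kF$, the jump in $R$ is therefore
$$\frac{\delta\,\mu(\{b\})}{\mu(S_c)}\Big[F_b(k_a-k_b)J^f(b)-S_b(h_a-h_b)J^s(b)\Big].\tag{13}$$

By (12), $J^f(b)\ge(1-\delta)^2\gamma(b)$. To bound $J^s(b)$, fix $N$ and start from $S_c\mu$. After $i$ further successes and $j$ failures with $i+j<N$, the log odds differ from the threshold by
$$(i+1)u+(1-j)v+o(1)\qquad\text{as }c_0\to c.$$
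This is nonzero for $c_0$ close enough to $c$. All optimal strategies from $S_c\mu$ then agree for $N$ periods, so $J^s(b)\le\delta^N\gamma(b)/(1-\delta)$.

For large $N$, (13) is positive, and Lemma A.4 gives a reversal with three tasks. As $c_0\to c$, $X-Y\to0$ uniformly. Hence $R>0$ and $\tau>0$, and the prizes increase with complexity. This proves part (ii).

**Full range implies $\lambda^*\le1$.** We may assume that every $\rho_{ab}$ is finite. For $a<b$, (1) gives
$$r_{ab}'(c)\ge\lambda^*(\rho_{ab}-1)\,\partial_cF(b,c).\tag{14}$$
Integrating over $C$ gives $\rho_{ab}-1\ge\lambda^*(\rho_{ab}-1)$. So $\lambda^*\le1$, and sufficiency in part (iii) follows from part (i).

**Necessity of the patience bound.** Assume full range and $\lambda>\lambda^*$. Then there are $a\ne b$ and $c$ with $\rho_{ab}<\infty$ and
$$|r_{ab}'(c)|<\lambda\,|\rho_{ab}-1|\,\partial_cF(b,c).\tag{15}$$
This is immediate if all the limits are finite. Otherwise, repeated bisection gives arbitrarily close abilities $b<a$ with $\rho_{ab}=0$. At a fixed $c$, the left side of (15) then tends to zero while the right side stays bounded away from zero.

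On $\{a,b\}$, put $d(a)=1$ and $d(b)=\rho_{ab}$. Let $\mu_0$ be a full-support probability close to the point mass at $a$, and let $\ell=d/\mu_0(d)$. The function $\ell$ is strictly increasing in ability, and $\ell/S_c$ is nondecreasing.

Offer two blind options that pay $1$ and $\ell$. Their value is
$$V_0(\mu)=\frac{\max\{\mu(1),\mu(\ell)\}}{1-\delta}.$$
For probability measures $\mu$, define
$$G(\mu)=V_0(\mu)-\delta\big[V_0(S_c\mu)+V_0(F_c\mu)\big]-w_0\mu(S_c),$$
where $w_0$ is chosen so that $G(\mu_0)=0$. Then
$$w_0\mu_0(S_c)=1-\lambda\mu_0\big(S_c(\ell-1)\big)<1,$$
and $w_0\to1/S_a$ as $\mu_0$ approaches the point mass at $a$.

The function $G$ is concave on each side of $\mu_0$. At the lower point mass, it equals $1-w_0S_c>0$. At the higher point mass, it equals $\ell-w_0S_c$, which is positive because $w_0<\mu_0(\ell)/\mu_0(S_c)$. Hence $G>0$ except at $\mu_0$.

Add task $c$ with prize $w=w_0+\eta$, where $\eta>0$. Since $G\ge0$, the new value satisfies $V_0\le V\le V_0+\eta/(1-\delta)$ on probability measures. So $c$ can be optimal only where $G\le\eta/(1-\delta)$. Wherever a blind option is optimal, $V=V_0$.

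For small $\eta$, it follows that $V=V_0$ near both posteriors of $\mu_0$. Also $V(\mu_0)>V_0(\mu_0)$, so $c$ is uniquely optimal near $\mu_0$. In that neighborhood,
$$R(\mu)=E_{S_c\mu}\big[h\,(w+\lambda(\ell-1))\big].$$

Let $\mu_0$ approach the point mass at $a$, with $\eta\to0$. The integrand at $b$ minus the integrand at $a$ tends to
$$\lambda h_b(\rho_{ab}-1)-\frac{h_a-h_b}{S_a}=\frac{\lambda(\rho_{ab}-1)\,\partial_cF(b,c)-r_{ab}'(c)}{S_b}.$$
By (15), this has the sign of $b-a$. Also $R(\mu_0)\to h_a/S_a>0$. For suitable $\mu_0$ and $\eta$, $R$ is thus positive and strictly increasing near $\mu_0$. Lemma A.4 gives a reversal with $\tau>0$.

Finally, replace the first blind option by a task $x$ near $\inf C$ with prize $1$. Replace the second by a task $x'$ near $\sup C$ with prize $\ell(a)/S(a,x')$. Their expected payoffs converge to $1$ and $\ell$. By full range, $x$ succeeds and $x'$ fails with probability tending to one at both abilities. All action values therefore converge, and the reversal survives. The four prizes satisfy $1<w<w+\tau\varepsilon<\ell(a)/S(a,x')$. ∎

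## Appendix A.4. Proof of Proposition 3

*(i)* For a logit technology, $h=F\chi'/\chi$ and $k=S\chi'/\chi$, so B-1 and B-2 hold. With full range, $\rho_{ab}=\theta(b)/\theta(a)$ and
$$r_{ab}(c)=1+(\rho_{ab}-1)F(b,c).\tag{16}$$
Thus $\lambda^*=1$, and the threshold is $\delta=1/2$.

Conversely, suppose that a full-range technology gives monotone choice at some $\delta\ge1/2$. Then $\lambda^*=1$. The two sides of (14) are continuous and have equal integrals, so they coincide. Integrating gives (16), which rearranges to
$$\frac{F(a,c)}{S(a,c)}=\rho_{ab}\,\frac{F(b,c)}{S(b,c)}.$$
The technology is therefore logit.

*(ii)* For $a<b$, $\Phi(\theta(b)-c)/\Phi(\theta(a)-c)\to\infty$ as $c\to\infty$. Hence $\lambda^*=0$, and Proposition 1(iii) applies.

*(iii)* Let $A=-\beta_1\beta_2-(1-\alpha)\beta_3$. Direct calculation gives
$$\partial_ah=-\frac{A}{S^2},\qquad \partial_ak=\frac{\alpha\beta_3-\beta_1\beta_2}{F^2}.$$
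So B-1 and B-2 together are equivalent to (4), which is necessary by Proposition 1(ii).

Assume (4). If $A=0$, then $S$ is a function of $a$ times a function of $c$. All abilities then rank the tasks in the same way, so choice is monotone. If $A>0$, then
$$r_{ab}'(c)=\frac{(b-a)A}{S(a,c)^2},\qquad \rho_{ab}-1=\frac{(b-a)\,|\beta_1+\beta_3|}{S(a,1)}.$$
Consequently,
$$\lambda^*=\frac{A}{|\beta_1+\beta_3|\,\max\{\beta_2,\beta_2+\beta_3\}}\ \min_a\frac{S(a,1)}{S(a,0)^2}>0,$$
and Proposition 1(i) applies for small $\delta$.

If $\beta_3\le0$, the first factor is at least 1 because $1-\alpha>\beta_2$. The second factor is at least $S(0,1)=1-\alpha-\beta_2$, which is less than 1. This gives the stated bound. ∎

## Appendix A.5. Proof of Proposition 4

Both parts use a standard testing bound. Take two abilities $a,b$ and two tasks. Let $\vartheta<1$ bound $\sqrt{S_aS_b}+\sqrt{F_aF_b}$ on both tasks. Under any strategy that uses these tasks, induction shows that $\sum\sqrt{\Pr_a\Pr_b}\le\vartheta^t$, where the sum is over histories of length $t$. Hence, under either ability,
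$$\Pr(\text{the first }t\text{ outcomes weakly favor the other ability})\le\vartheta^t.\tag{17}$$

*(i)* If $S(a,c)=f(a)g(c)$, the optimal tasks are the maximizers of $w(c)g(c)$. Suppose that $S$ is not of this form. By Appendix A.2, we may assume B-1.

There are then interior tasks $c_0<c$ and an ability $a<1$ at which $\partial_a(S_c/S_{c_0})>0$. In particular, $\partial_aS(a,c)>0$. Take $b>a$, and use the two-task menu and the steps $u,v$ of Appendix A.3. Let $K=F_av-S_au>0$ be the Kullback–Leibler divergence between the two abilities on task $c$.

As $b\downarrow a$, both $|\gamma(a)|$ and $u+v$ have exact order $b-a$. The divergence $K$ has exact order $(b-a)^2$, and $h_b/h_a\to1$. We can therefore fix $b$ so that
$$\frac{|\gamma(a)|\,(u+v)}{K}>1-\frac{h_b}{h_a}.\tag{18}$$

Suppose that no three-task menu has a reversal along some sequence $\delta\to1$. Measure the log odds $x$ from the threshold. Let $W_x$ be the profile, starting from $x$, of the optimal rule that chooses $c$ exactly when the current log odds are nonnegative. By convexity, $W_x(b)$ is nondecreasing in $x$ and $W_x(a)$ is nonincreasing.

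For fixed $\delta$, $W_x$ has derivative zero at almost every $x$. To see this, note that the first $n$ choices change only when $x$ crosses one of $O(n^4)$ points, namely the negatives of sums of at most $n$ of the four log likelihood ratios. By the Borel–Cantelli lemma, almost every $x$ is at distance at least $n^{-6}$ from these points for all large $n$. For such $x$, $|x'-x|<n^{-6}$ implies $|W_{x'}-W_x|=O(\delta^n)$.

For $x>0$ outside a countable set, $R$ is a weighted average of $h_a\sigma_x(a)$ and $h_b\sigma_x(b)$, where
$$\sigma_x=1+\delta(W_{x+u}-W_{x-v}).$$
The weight on $b$ has a positive derivative in $x$. By Lemma A.4, $R$ is nonincreasing. So, for almost every $x>0$,
$$h_a\sigma_x(a)\ge h_b\sigma_x(b)\ge h_b.$$

Let $N(x)$ be the expected discounted number of periods that ability $a$ spends on $c$. Then $W_x(a)$ is a constant minus $|\gamma(a)|N(x)$. Thus $N$ is nondecreasing, and
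$$N(x+u)-N(x-v)\le\frac{1-h_b/h_a}{\delta\,|\gamma(a)|}\qquad\text{for almost every }x>0.$$
Sum this inequality along the progression $x_0,\ x_0+(u+v),\ \dots$, for a generic $x_0\in(-v,0)$. By (17), $N(x_0)\le1/(1-\vartheta)$. Therefore
$$N\big(n(u+v)-v\big)\le\frac1{1-\vartheta}+n\,\frac{1-h_b/h_a}{\delta\,|\gamma(a)|}.$$

Until they become negative, the log odds follow a random walk with drift $-K$ under ability $a$. By Wald's identity, the lower limit of the left side as $\delta\to1$ is at least $(n(u+v)-v)/K$. Dividing by $n$ and letting $n\to\infty$ contradicts (18).

*(ii)* Put $\eta=1-c$, $f=(3-b)/6$, and $\zeta=1-(3+b)/(6-2b)$. Relative to their best tasks, abilities $0$ and $b$ lose
$$\tfrac12\big(\tfrac12-\eta\big)^2\qquad\text{and}\qquad f(\eta-\zeta)^2$$
per period. Let $\Lambda(y)$ be the minimal discounted loss when their masses are $1$ and $y$. It is nondecreasing in $y$ and, for fixed $\delta$, continuous in $b$.

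First take $b=1$, so that $f=1/3$ and $\zeta=0$. Consider the rule that chooses the best task of whichever ability the outcomes so far favor. By (17), this rule shows that $\Lambda(8)$ is bounded uniformly in $\delta$.

Every outcome multiplies the odds on the high ability by at least $2/3$. While those odds are at least 1, the current loss per unit of low-ability mass is at least
$$\min_\eta\Big\{\tfrac12\big(\tfrac12-\eta\big)^2+\tfrac13\eta^2\Big\}=\tfrac1{20}.$$
Let $z_n=4\cdot2^{2^n}$, so that $z_0=8$ and $z_{n+1}=z_n^2/4$. Since $z_n\ge(3/2)^{2^n}$,
$$\Lambda(z_n)\ge\frac1{20}\sum_{t<2^n}\delta^t.$$
Fix $n$ large. For every $\delta$ close enough to 1, $\Lambda(z_n)-\Lambda(z_0)>3n$. So some $z\in\{z_0,\dots,z_{n-1}\}$ satisfies
$$\delta\big[\Lambda(z^2/4)-\Lambda(z)\big]>2.\tag{19}$$
Given $\delta$ and $z$, choose $b<1$ so close to 1 that (19) still holds, $f\le2/5$, and $2z\zeta<1$.

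Take the belief with masses $(1,y)$, where $y=z/(2f)$. Under task $1-\eta$, success leaves the masses $\big(\eta/2,\ y(1-2f+f\eta)\big)$. Failure leaves $(1-\eta/2)\,(1,z)$. When $\eta=0$, success reveals ability $b$ and ends all losses. For $\eta>0$, the total loss from starting with $1-\eta$ thus exceeds the loss from starting with $1$ by
$$\frac\eta2\left\{\eta-1+z(\eta-2\zeta)+\delta\left[\Lambda\Big(z+\frac{z(1-2f)}{f\eta}\Big)-\Lambda(z)\right]\right\}.$$
The term in braces is strictly greater than
$$z\eta-2+\delta\left[\Lambda\Big(z+\frac z{2\eta}\Big)-\Lambda(z)\right].$$
If $\eta\ge2/z$, this is nonnegative because $\Lambda$ is nondecreasing. If $\eta<2/z$, then $z/(2\eta)>z^2/4$, and it is positive by (19). Hence $c=1$ is uniquely optimal. ∎
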